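\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The H\"ormander theorem on the critical line]{A short proof that the H\"ormander multiplier theorem fails on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slav\'ikov\'a proved that the H\"ormander multiplier theorem with the Sobolev space $L^r_s$ is false when $|1/p-1/2|=s/n$. We give a short proof of her result, for the full range of parameters, using a random trigonometric polynomial multiplied by a fixed cutoff.
\end{abstract}

\maketitle

\section{Introduction}

Write $\wh f(\xi)=\int_{\R^n}f(x)e^{-2\pi i x\cdot\xi}\,dx$ for the Fourier transform. Every bounded measurable function $m$ on $\R^n$ acts on Schwartz functions through the operator
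$$
T_mf(x)=\int_{\R^n}m(\xi)\wh f(\xi)e^{2\pi i x\cdot \xi}\,d\xi .
$$
Conditions on the smoothness of $m$ that make $T_m$ bounded on $L^p(\R^n)$ for all $1<p<\infty$ go back to Mikhlin~\cite{Mi} and H\"ormander~\cite{Ho}. For an individual exponent $p$ less smoothness is enough. It is measured by the Sobolev norms
$$
\|h\|_{L^r_s}=\|(I-\Delta)^{\frac s2}h\|_{L^r},\qquad s>0,\quad 1<r<\infty,
$$
where $(I-\Delta)^{\frac s2}$ multiplies $\wh h$ by
$$
w(x)=(1+4\pi^2|x|^2)^{\frac s2}.
$$

Suppose that $\phi$ is smooth, that its support lies in $\{1/2<|\xi|<2\}$, and that its dyadic dilates add up to $1$ away from the origin. By the work of Calder\'on and Torchinsky~\cite{CT}, in the form given by Grafakos, He, Honz\'ik and Nguyen~\cite{GHHN}, one has
\begin{equation}\label{E:hormander}
\|T_mf\|_{L^p}\le C\sup_{D\in\Z}\|\phi\, m(2^D\cdot)\|_{L^r_s}\,\|f\|_{L^p}
\end{equation}
whenever $|1/p-1/2|<s/n$ and $r>n/s$. Grafakos and Slav\'ikov\'a~\cite{GS} refined this by using the Lorentz space $L^{n/s,1}$ in place of $L^r$.

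When $|1/p-1/2|>s/n$, estimate~\eqref{E:hormander} is false; see \cite[Section~4]{GHHN} for a proof and for earlier examples. In the remaining case $|1/p-1/2|=s/n$, Seeger~\cite{Se} obtained a substitute for~\eqref{E:hormander} with a stronger Besov norm. The question for Sobolev norms was left open in~\cite{GHHN}, and Seeger and Trebels~\cite[Appendix~A]{ST} asked it for Lorentz--Sobolev norms. Slav\'ikov\'a~\cite{Sl} showed that the answer is negative. The purpose of this note is to give a simpler proof of her theorem.

\begin{thm}[Slav\'ikov\'a]\label{T:main}
Suppose that $p\in(1,\infty)\setminus\{2\}$, $r\in(1,\infty)$ and
$$
s=n\left|\frac1p-\frac12\right|.
$$
Let $\phi$ be any smooth function with support in $\{\xi\in\R^n:1/2<|\xi|<2\}$. Then, whatever the constant $C$, estimate~\eqref{E:hormander} is violated by some bounded function $m$ and some Schwartz function $f$.
\end{thm}

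As noted in~\cite{Sl}, the same is true for the Lorentz--Sobolev spaces. We recover this extension in Remark~\ref{R:lorentz}.

The proof in~\cite{Sl} (we refer to the arXiv version) builds on the randomization arguments of~\cite{Wo} and~\cite{GHHN}. It attaches random signs to bumps of width $2^{-N}$ placed near the spheres $|\xi|=N$, $N=1,\dots,K$. Most of the work goes into the Sobolev norm of the sum, which is estimated by the Kato--Ponce inequality and by adding up the tails of the fractional derivatives of the bumps over all positions and scales.

From that proof we keep the use of random signs, and the idea of bounding $T_mf$ from below on disjoint regions. However, we attach the signs to the integer translates of one function in the \emph{kernel} of $T_m$. For $p<2$ this gives multipliers supported in a fixed annulus, and a single test function serves for all of them. There is no decomposition into scales, no fractional Leibniz rule and no summation of tails. Apart from basic properties of the Fourier transform, we need only the upper Khintchine inequality: if $\eps_k$ are independent random variables equal to $\pm1$ with probability $1/2$, then
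\begin{equation}\label{E:khintchine}
\E\Big|\sum_k\eps_kz_k\Big|^r\le C_r\Big(\sum_k|z_k|^2\Big)^{\frac r2},\qquad 0<r<\infty,
\end{equation}
for every finite family of complex numbers $z_k$.

The underlying ideas are classical. That random signs make the $L^r$ norm of a trigonometric polynomial comparable to its $L^2$ norm goes back to Paley and Zygmund~\cite{PZ}. What fails in our example is the $L^p$ bound for the kernel, a well-known necessary condition discussed in~\cite[Appendix~A]{ST}. It fails because of the gap between $\ell^p$ and $\ell^2$ that also accounts for the sharpness of theorems of Bernstein--Sz\'asz type; compare~\cite[Section~3.2, Substep~2.3]{Bo}.

\section{Proof of Theorem~\ref{T:main}}

Let $1<p<2$, so that $n/p=n/2+s$. Fix a smooth real-valued function $\Psi\not\equiv0$ with compact support in $\{1<|\xi|<2\}$. Given a positive integer $K$, let $k$ range over the points of $\Z^n$ with $1\le|k|\le K$, and put
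$$
m_\eps(\xi)=\Psi(\xi)\sum_k\eps_k|k|^{-\frac np}e^{2\pi ik\cdot\xi},
\qquad
S_K=\sum_k|k|^{-n},
$$
with $\eps_k$ as in~\eqref{E:khintchine}. Note that $S_K\to\infty$ as $K\to\infty$. The expectation $\E$ is an average over finitely many choices of signs, and the constants implied by $\lesssim$ do not depend on $K$, $k$ or $\xi$.

\begin{lm}\label{L:sobolev}
For every $r\in(1,\infty)$ and every $\phi$ allowed in Theorem~\ref{T:main},
$$
\E\,\sup_{D\in\Z}\|\phi\, m_\eps(2^D\cdot)\|_{L^r_s}\lesssim S_K^{1/2}.
$$
\end{lm}

\begin{proof}
The function $\eta=\phi\,\Psi(2^D\cdot)$ is identically zero unless $D\in\{0,1\}$, so it is enough to treat each of these two values separately. Since modulation corresponds to translation of the Fourier transform, and $n/p=n/2+s$, we have
\begin{equation}\label{E:expansion}
(I-\Delta)^{\frac s2}[\phi\, m_\eps(2^D\cdot)](\xi)
=\sum_k\eps_k|k|^{-\frac n2}e^{2\pi i2^Dk\cdot\xi}\,u_k(\xi),
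\end{equation}
where
$$
\wh{u_k}(x)=|k|^{-s}\,w(x+2^Dk)\,\wh\eta(x).
$$
For every multi-index $\alpha$,
$$
|\partial^\alpha w(x+2^Dk)|\le C_\alpha(1+|x+2^Dk|)^s\le 3^sC_\alpha|k|^s(1+|x|)^s .
$$
As $\wh\eta$ is a Schwartz function, the product rule gives $\|(I-\Delta)^n\wh{u_k}\|_{L^1}\lesssim1$. Hence $|u_k(\xi)|\lesssim(1+|\xi|^2)^{-n}$ by Fourier inversion. Applying~\eqref{E:khintchine} to~\eqref{E:expansion} at each point $\xi$ and integrating, we find
$$
\E\,\|\phi\, m_\eps(2^D\cdot)\|_{L^r_s}^r
\lesssim S_K^{r/2}\int_{\R^n}(1+|\xi|^2)^{-nr}\,d\xi\lesssim S_K^{r/2}.
$$
The lemma follows by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The expression $\int T_mf(x)h(-x)\,dx=\int m\wh f\,\wh h$ is symmetric in $f$ and $h$, so $T_m$ has the same norm on $L^p$ as on $L^{p'}$, where $1/p+1/p'=1$. Both exponents give the same $s$. It therefore suffices to consider $1<p<2$.

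Define Schwartz functions $f$ and $g$ by $\wh f=\Psi$ and $\wh g=\Psi^2$. Then
$$
T_{m_\eps}f(x)=\sum_k\eps_k|k|^{-\frac np}g(x+k).
$$
The $\eps_k$ are orthonormal, so for every $k$ and $x$,
$$
\E\,|T_{m_\eps}f(x)|\ge\big|\E\,[\eps_kT_{m_\eps}f(x)]\big|=|k|^{-\frac np}|g(x+k)|.
$$
We use this bound on the ball $\{x:|x+k|<1/2\}$. These balls are pairwise disjoint, and so the triangle inequality in $L^p$ yields
\begin{equation}\label{E:lower}
\E\,\|T_{m_\eps}f\|_{L^p}\ge\big\|\,\E\,|T_{m_\eps}f|\,\big\|_{L^p}
\ge S_K^{1/p}\Big(\int_{|x|<1/2}|g(x)|^p\,dx\Big)^{\frac1p}.
\end{equation}
The last integral is positive, because $g(0)=\int\Psi^2>0$.

If~\eqref{E:hormander} held with a fixed $C$, we could apply it to $m_\eps$ and $f$ and take expectations. Since $f$ does not depend on $K$, estimate~\eqref{E:lower} and Lemma~\ref{L:sobolev} would give
$$
S_K^{1/p}\lesssim S_K^{1/2}.
$$
This is impossible, since $p<2$ and $S_K\to\infty$.
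\end{proof}

\begin{rem}\label{R:lorentz}
Let $1<r_1<\infty$ and $1\le r_2\le\infty$. The Lorentz norm $\|h\|_{L^{r_1,r_2}}$ is the norm of $t^{1/r_1}h^*(t)$ in $L^{r_2}((0,\infty),dt/t)$, where $h^*$ is the nonincreasing rearrangement of $|h|$. Choose $1<a<r_1<b<\infty$. Chebyshev's inequality gives $h^*(t)\le t^{-1/q}\|h\|_{L^q}$. Taking $q=b$ for $t\le1$ and $q=a$ for $t>1$, we get
$$
\|h\|_{L^{r_1,r_2}}\lesssim\|h\|_{L^a}+\|h\|_{L^b}.
$$
Thus the cases $r=a$ and $r=b$ of Lemma~\ref{L:sobolev} imply the same bound with $\|(I-\Delta)^{\frac s2}\,\cdot\,\|_{L^{r_1,r_2}}$ in place of the $L^r_s$ norm. The rest of the proof is unchanged, so Theorem~\ref{T:main} holds for all these Lorentz--Sobolev spaces as well.
\end{rem}

\end{document}
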